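\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\A{{\bf A}}
\newcommand\LL{\mathcal{L}}
\newcommand\RR{\mathcal{R}}
\newcommand\EE{\mathcal{E}}
\newcommand\BB{\mathcal{B}}
\newcommand\vv{{\bf v}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Resolvent estimates for knotted solenoids]{Uniform resolvent estimates for Aharonov--Bohm operators with knotted solenoids in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

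\begin{abstract}
We prove uniform $L^p$--$L^q$ resolvent estimates, among them the uniform Sobolev inequality of Kenig, Ruiz and Sogge, for the Aharonov--Bohm operator in $\R^3$ whose solenoids form an arbitrary smooth link with arbitrary fluxes. A main step is that every such operator obeys the nontrapping resolvent bound. As an application, we obtain eigenvalue bounds for complex electric perturbations, and the absence of eigenvalues when the perturbation is small in $L^{3/2}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma=\Gamma_1\cup\dots\cup\Gamma_N\subset\R^3$ be a link, that is, a finite union of disjoint, smooth, embedded closed curves. We consider the magnetic Schr\"odinger operator
\begin{equation}\label{LA}
\LL_\A=(i\nabla+\A)^2,\qquad \A(X)=\sum_{j=1}^N\frac{\alpha_j}2\oint_{\Gamma_j}\frac{dY\times(X-Y)}{|X-Y|^3},\qquad\alpha_j\in\R,
\end{equation}
defined as the Friedrichs extension from $C_c^\infty(\R^3\setminus\Gamma)$. The magnetic field vanishes off $\Gamma$, and the solenoid $\Gamma_j$ carries the flux $2\pi\alpha_j$. The potential has size $\dist(X,\Gamma)^{-1}$ near $\Gamma$, so it is scaling critical at every point of the link and is not locally in $L^2$. This is the model of Aharonov and Bohm \cite{AB} with closed flux lines, the geometry of the experiments \cite{Ton} (see also \cite{BaW}). Our aim is the inequality
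\begin{equation}\label{goal}
\|(\LL_\A-\sigma)^{-1}f\|_{L^q(\R^3)}\le C|\sigma|^{\frac32(\frac1p-\frac1q)-1}\|f\|_{L^p(\R^3)},\qquad\sigma\in\C\setminus[0,\infty),
\end{equation}
with $C$ independent of $\sigma$.

For $\A=0$, the results of Kenig--Ruiz--Sogge \cite{KRS} and Guti\'errez \cite{Gut} give \eqref{goal} when $p<\frac32$, $q>3$ and $\frac12\le\frac1p-\frac1q\le\frac23$. If $\frac1p-\frac1q=\frac23$, the power of $|\sigma|$ disappears and one speaks of the \emph{uniform Sobolev inequality}. Versions of \eqref{goal} are known for inverse-square potentials \cite{MZZ} and for several classes of magnetic potentials \cite{CK,DY}. None of these classes allows a critical singularity along a curve.

The Aharonov--Bohm singularity has mainly been studied in the plane, which corresponds to straight parallel solenoids. For one solenoid, Fanelli, Zhang and Zheng \cite{FZZ} deduced the analogue of \eqref{goal} from the explicit kernel of \cite{GYZZ}; see \cite{DGZ} for the wave operators. They point out that the uniform Sobolev inequality fails in dimension two, so that Frank's criterion for the absence of eigenvalues \cite{Fr} is out of reach there. For several poles in the plane, high energy $L^2$ bounds are due to Yang \cite{Yang}, and Strichartz estimates to Yang and Zhang \cite{YZ}.

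For curved solenoids, local regularity is studied in \cite{SV}, but to our knowledge no resolvent estimate uniform in the energy was known. There is no explicit kernel. A ray which meets $\Gamma$ is diffracted into a whole cone of directions \cite{Kel}, so the chords of $\Gamma$ form a continuum of trapped broken rays, and diffracted waves form caustics. Moreover, short chords accumulate on $\Gamma$, and waves might glide along it as they do along the wall of a whispering gallery.

Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any smooth link and let $\alpha_1,\dots,\alpha_N\in\R$. If $p<\frac54$, $q>5$ and $\frac1p-\frac1q\le\frac23$, then \eqref{goal} holds with $C=C(\Gamma,\alpha,p,q)$. In particular,
\[
\|(\LL_\A-\sigma)^{-1}f\|_{L^6(\R^3)}\le C\|f\|_{L^{6/5}(\R^3)},\qquad\sigma\in\C\setminus[0,\infty).
\]
\end{theorem}

\begin{remark}
There is no smallness assumption on the fluxes, no spectral assumption, and no condition on curvature, torsion or knot type. The range of exponents is smaller than the Euclidean one. We do not know whether $5$ can be lowered for every smooth link.
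\end{remark}

The proof rests on the following theorem, which says that diffractive trapping causes no loss at all.

\begin{theorem}\label{thm:nt}
For $\Gamma$ and $\alpha_j$ as above and $\chi\in C_c^\infty(\R^3)$,
\[
\|\chi(\LL_\A-\sigma)^{-1}\chi\|_{L^2\to L^2}\le C(1+|\sigma|)^{-1/2},\qquad\sigma\in\C\setminus[0,\infty).
\]
\end{theorem}

Bounds of this type for isolated singular points were proved in \cite{BW,Yang}. We argue by contradiction with semiclassical measures, following Burq \cite{Burq}, but we do not prove a propagation theorem across $\Gamma$. Instead, a virial identity shows that the solenoid exerts a force on the wave, which depends on two coefficients of the expansion at $\Gamma$. A trapped wave has to be turned back by this force at its outermost point. We show that the force is too weak there: for glancing waves by a Morawetz estimate in the binormal direction, and for the other waves because the two coefficients can be observed along a single escaping line.

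To pass to $L^p$ spaces, we decompose the resolvent dyadically and interpolate between two bounds, as is customary \cite{BSSY}. One is an $L^5$ estimate with a small loss. It uses time steps adapted to the angle between the wave and the solenoid, an idea of Smith and Sogge \cite{SS}, in whose work on boundaries the exponent $5$ also appears. The other bound shows that $\Gamma$ cannot refocus a point source.

As in \cite{Fr,FZZ}, resolvent estimates yield information on the eigenvalues of
\[
\LL_{\A,V}=\LL_\A+V,\qquad V:\R^3\to\C,
\]
where the sum is taken in the sense of forms.

\begin{theorem}\label{thm:eig}
Let $0\le\gamma<\frac16$ and $V\in L^{\gamma+3/2}(\R^3)$. Every eigenvalue $\sigma\in\C$ of $\LL_{\A,V}$ satisfies
\[
|\sigma|^\gamma\le C(\Gamma,\alpha,\gamma)\int_{\R^3}|V|^{\gamma+3/2}\,dX,
\]
where $|\sigma|^0=1$. In particular, $\LL_{\A,V}$ has no eigenvalues if $\|V\|_{L^{3/2}}$ is small.
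\end{theorem}

Section \ref{sec:pre} collects the kernel of the straight solenoid and the virial estimates. In Section \ref{sec:main} we reduce Theorems \ref{thm:main} and \ref{thm:eig} to Theorem \ref{thm:nt} and to an estimate off the spectrum, Theorem \ref{thm:loc}. The latter is proved in Section \ref{sec:loc}, and Theorem \ref{thm:nt} in Section \ref{sec:nt}. The appendix contains two computations for the planar operator.

\section{Preliminaries}\label{sec:pre}

\subsection{Some notations}
We write $\LL=\LL_\A$ and $D=-i\nabla-\A$. The $L^2$ norm is $\|\cdot\|$, the $L^2$ norm over a set $E$ is $\|\cdot\|_E$, and $\|u\|_{1,E}^2=\|u\|_E^2+\|Du\|_E^2$. Inner products are antilinear in the first entry. We fix a smooth decreasing $\beta$ with $\beta=1$ on $(-\infty,1]$ and $\beta=0$ on $[2,\infty)$. Constants may depend on $\Gamma$, the fluxes and the exponents.

A component with integer flux can be removed by a gauge transformation, since curves have zero capacity. We may therefore assume $0<\alpha_j<1$. The exterior of a ball is simply connected, so we may also assume that $\A=0$ outside a ball. We use the diamagnetic inequality for resolvents and heat kernels, and the energy identity
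\begin{equation}\label{energy}
\int\chi|Du|^2=\Re\langle\chi u,\LL u\rangle+\frac12\int(\Delta\chi)|u|^2,\qquad\chi\text{ real}.
\end{equation}

For $0\le\alpha<1$ and $x=re^{i\varphi}\in\R^2$, let $D_x=-i\nabla_x-\alpha\nabla\varphi$ and let $H_\alpha=D_x^2$ be the Friedrichs extension. We put $D_\nu=\nu\cdot D_x$ for unit vectors $\nu$. The operator of the straight solenoid is
\[
\LL_\alpha=H_\alpha+D_s^2,\qquad D_s=-i\partial_s,\qquad(x,s)\in\R^2\times\R.
\]
If $\alpha\ne0$, every $v\in\Dom H_\alpha$ can be written as
\begin{equation}\label{c01}
v=\beta(r)\big(c_0(v)r^\alpha+c_1(v)r^{1-\alpha}e^{i\varphi}\big)+v',
\end{equation}
with $v'$ in the graph closure of $C_c^\infty(\R^2\setminus0)$ \cite{AT}. The map $v\mapsto e^{i\varphi}\bar v$ exchanges $(\alpha,c_0)$ with $(1-\alpha,\bar c_1)$. If $\phi$ has compact support and $\phi-k_0\beta(r)r^{-\alpha}\in\Dom H_\alpha$, Green's formula gives
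\begin{equation}\label{green}
\langle\phi,H_\alpha v\rangle-\langle H_\alpha\phi,v\rangle=4\pi\alpha\,\bar k_0\,c_0(v),
\end{equation}
where $H_\alpha\phi$ is computed off the origin.

To work at energy $\lambda^2\ge1$, we dilate space by $\lambda$. The energy becomes $1$ and the link becomes $\lambda\Gamma$; we keep the letters $\LL$ and $\Gamma$. These units are used in the rest of this section and in Sections \ref{sec:loc} and \ref{sec:nt}. Let $1\le R\le\lambda$. Parametrize an arc of $\Gamma$ by arclength, $s\mapsto\Gamma(s)$, with tangent $\tau$, and choose an orthonormal normal frame with $e_j'=-\kappa_j\tau$. In the Fermi coordinates
\[
X=\Gamma(s)+x_1e_1(s)+x_2e_2(s),\qquad|x|,|s|\le cR,
\]
the metric is $dx^2+J^2ds^2$ with $J=1-\kappa(s)\cdot x$. After a change of gauge and conjugation by $J^{1/2}$, the operator $\LL$ becomes
\begin{equation}\label{P}
P=H_\alpha+D_s\,b\,D_s+W,\qquad b=J^{-2},
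\end{equation}
where $\alpha$ is the flux parameter of the arc, $W$ is real, and
\[
|b-1|+R|\partial_sb|\lesssim|x|/R,\qquad|\partial^jb|+R^2|\partial^jW|\lesssim_jR^{-|j|}.
\]
We extend $b$ and $W$ to $\R^3$ with these bounds and $\frac12\le b\le2$. We identify $u$ with $J^{1/2}u$, which changes $Du$ by a harmless $O(|u|/R)$. Finally we set
\[
N_R(u)=R^{-1/2}\|u\|+R^{1/2}\|(\LL-1)u\|,
\]
and use the same notation for $P$ and $\LL_\alpha$. By \eqref{energy}, $\|Du\|\lesssim R^{1/2}N_R(u)$.

\subsection{Resolvent kernel}
The following formula is the kernel of $(H_\alpha-k^2)^{-1}$ from \cite{St,GYZZ} (see \cite[Proposition 2.1]{FZZ}), after a Fourier transform in $s$.

\begin{proposition}\label{prop:ker}
Let $\Im k>0$, $X=(re^{i\varphi},s)$ and $Y=(r'e^{i\varphi'},s')$. Then
\[
(\LL_\alpha-k^2)^{-1}(X,Y)=\frac{e^{ik|X-Y|}}{|X-Y|}A_\alpha(\varphi-\varphi')+\int_0^\infty\frac{e^{ikd_t}}{d_t}B_\alpha(t,\varphi-\varphi')\,dt,
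\]
where $d_t^2=r^2+r'^2+2rr'\cosh t+(s-s')^2\ge|X-Y|^2$. For some $\delta_0\in(0,1)$,
\[
|A_\alpha|+\int_0^\infty e^{\delta_0t}|B_\alpha|\,dt\le C.
\]
\end{proposition}

For $G^\alpha_R=(\LL_\alpha-1-i/R)^{-1}$ it follows that
\begin{equation}\label{kerb}
|G_R^\alpha(X,Y)|\lesssim\frac{e^{-c|X-Y|/R}}{|X-Y|},\qquad|(G^\alpha_R-G^\alpha_{R/2})(X,Y)|\lesssim R^{-1},
\end{equation}
and that $\Im G_R^\alpha$ has a bounded kernel. The difference in \eqref{kerb} has $L^2$ norm $O(R)$, so it is bounded from $L^{4/3}$ to $L^4$ uniformly in $R$. Summing dyadically gives $\|G_R^\alpha\|_{L^{4/3}\to L^4}\lesssim\log2R$. Since $G_R^\alpha(G_R^\alpha)^*=R\Im G_R^\alpha$, we obtain
\begin{equation}\label{model}
\|w\|_{L^q}\lesssim(\log2L)^{1/2}N_L(w),\qquad w\in\Dom\LL_\alpha,\quad L\ge1,\quad4\le q\le\infty.
\end{equation}

\subsection{Some basic lemmas}
Translations in $s$ preserve the form domain of $P$. The method of difference quotients therefore gives $\Dom P=\Dom\LL_\alpha$ and
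\begin{equation}\label{tang}
\|D_s^2v\|+\|H_\alpha v\|\lesssim\|Pv\|+\|v\|.
\end{equation}

Let $\vv$ be a real vector field which is bounded with all its derivatives, and let $Z=\vv\cdot D-\frac i2\operatorname{div}\vv$. We denote by $\mathcal V_\vv$ the quadratic form of $i[P,Z]$, extended by continuity from test functions supported off $\Gamma$ to the form domain.

\begin{lemma}[Virial identity]\label{lem:vir}
There is a real-linear map $\mathfrak l:\R^2\to\C$, depending only on $\alpha$, such that for $v\in\Dom P$
\[
\mathcal V_\vv(v)+2\Im\langle(P-1)v,Zv\rangle=\Re\int\mathfrak l(\vv_x(0,s))\,\overline{c_0(v(\cdot,s))}\,c_1(v(\cdot,s))\,ds.
\]
Here $\vv_x$ is the component of $\vv$ normal to $\Gamma$.
\end{lemma}

This is proved in the appendix. Since $Z$ generates the flow of $\vv$ on half-densities, the left side does not depend on the coordinates. In Cartesian coordinates,
\begin{equation}\label{cart}
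\mathcal V_\vv(u)=2\Re\sum_{j,k}\int\partial_j\vv_k\,\overline{D_ju}\,D_ku-\frac12\int(\Delta\operatorname{div}\vv)|u|^2.
\end{equation}
Vector fields tangent to $\Gamma$ give Morawetz estimates, in the spirit of \cite{PV}.

\begin{lemma}\label{lem:mor}
Let $v\in\Dom P$, $f=(P-1)v$ and $R^{1/3}\le d\lesssim R$. Then
\begin{equation}\label{V}
d^{-1}\|D_\nu v\|^2_{|x\cdot\nu|\le d}\lesssim\|f\|\big(\|D_xv\|+d^{-1}\|v\|\big)+d^{-3}\|v\|^2+\int|\partial_\nu b|\,|D_sv|^2.
\end{equation}
Moreover, for every $s_0$,
\begin{equation}\label{tube}
\|D_xv\|^2_{|x|\le d}+\|v\|^2_{1,\{|x|\le d,\ |s-s_0|\le d\}}\lesssim d\,N_R(v)^2.
\end{equation}
\end{lemma}

\begin{proof}
Take $\vv=F(x\cdot\nu)\nu$ with $F(t)=\arctan(t/d)$. It vanishes on $\Gamma$, and
\[
\mathcal V_\vv(v)=\int2F'|D_\nu v|^2-F\,\partial_\nu b\,|D_sv|^2+O(d^{-3})\|v\|^2.
\]
This gives \eqref{V}. The right side of \eqref{V} is $O(N_R(v)^2)$, which bounds the first term in \eqref{tube}. In the same way, $\vv=F(s-s_0)\partial_s$ gives $\|D_sv\|^2_{|s-s_0|\le d}\lesssim dN_R(v)^2$. Finally, \eqref{energy} with a cutoff at scale $d$ bounds the local mass by the local energy, up to $d^{-2}\|v\|^2+\|v\|\|f\|\lesssim dN_R(v)^2$.
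\end{proof}

Multiplication by a cutoff at scale $R$ is bounded for $N_R$. Hence, for $u\in\Dom\LL$ and balls $B(O,\rho)$,
\begin{equation}\label{AH}
\|u\|_{1,B(O,\rho)}\lesssim\rho^{1/2}N_R(u)\qquad\text{if }\rho\gtrsim R^{1/3}+\min\{R,\dist(O,\Gamma)\}.
\end{equation}

\section{The proof of Theorem \ref{thm:main}}\label{sec:main}

In this section we use the original units. Put $\RR(\sigma)=(\LL-\sigma)^{-1}$, $\RR_0(\sigma)=(-\Delta-\sigma)^{-1}$ and $S=\RR(-|\sigma|)$. Then
\begin{equation}\label{smooth}
\RR(\sigma)=S+(\sigma+|\sigma|)S^2+(\sigma+|\sigma|)^2S\,\RR(\sigma)\,S.
\end{equation}
By the diamagnetic inequality, $S$ satisfies \eqref{goal} whenever $1<p\le q<\infty$ and $\frac1p-\frac1q\le\frac23$. It is therefore enough to treat $p=q'$ with $5<q\le6$. We distinguish three cases.

\subsection{Case (i): $|\Im\sigma|\ge\Re\sigma$.}
Here $\|\RR(\sigma)\|_{L^2\to L^2}\lesssim|\sigma|^{-1}$, and the claim follows from \eqref{smooth}.

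In the remaining cases we write $\sigma=\lambda^2+i\eta$ with $0<|\eta|\le\lambda^2$. The bound to be proved is $\|\RR(\sigma)\|_{L^{q'}\to L^q}\lesssim\Lambda$, where $\Lambda=\lambda^{1-6/q}$.

\subsection{Case (ii): $\lambda\le|\eta|\le\lambda^2$.}
This case is the following theorem, whose proof is postponed to Section \ref{sec:loc}.

\begin{theorem}\label{thm:loc}
If $5<q\le6$ and $1\le\lambda\le|\eta|\le\lambda^2$, then
\[
\|\RR(\lambda^2+i\eta)\|_{L^{q'}\to L^q}\lesssim\lambda^{1-6/q}.
\]
\end{theorem}

\subsection{Case (iii): $|\eta|\le\min\{\lambda,\lambda^2\}$.}
Choose $\chi_0,\chi_1,\chi_2,\chi\in C_c^\infty(\R^3)$, each equal to $1$ near the support of the previous one, with $\chi_0=1$ near $\supp\A$. If $\lambda\ge1$, put $\sigma'=\lambda^2+i\lambda$ and $\Lambda_1=(\Lambda/\lambda)^{1/2}$. If $\lambda<1$, put $\sigma'=-1$ and $\Lambda_1=1$. Define
\[
Q=(1-\chi_0)\RR_0(\sigma)(1-\chi_1)+\chi_2\RR(\sigma')\chi_1.
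\]
Then $\RR(\sigma)=Q-\RR(\sigma)\chi T$, where
\[
T=[\Delta,\chi_0]\RR_0(\sigma)(1-\chi_1)-[\Delta,\chi_2]\RR(\sigma')\chi_1+(\sigma'-\sigma)\chi_2\RR(\sigma')\chi_1.
\]
The operators $\RR_0(\sigma)$ and $\RR(\sigma')$ have norm $O(\Lambda)$ from $L^{q'}$ to $L^q$, by \cite{KRS} and Theorem \ref{thm:loc}. We also have
\[
\|\chi\RR_0(\sigma)\|_{L^{q'}\to L^2}+\|\RR(\sigma')\|_{L^{q'}\to L^2}\lesssim\Lambda_1.
\]
For $\lambda\ge1$, the first bound is the estimate of Ruiz and Vega \cite{RV,Gut}, and the second follows from $\RR(\sigma')^*\RR(\sigma')=\lambda^{-1}\Im\RR(\sigma')$. For $\lambda<1$, both follow from pointwise bounds on the kernels. Using \eqref{energy} for the gradients, we get $\|T\|_{L^{q'}\to L^2}\lesssim(1+\lambda)\Lambda_1$.

Theorem \ref{thm:nt} now gives $\|\chi\RR(\sigma)\|_{L^{q'}\to L^2}\lesssim\Lambda_1$. The same holds for $\bar\sigma$, so by duality $\|\RR(\sigma)\chi\|_{L^2\to L^q}\lesssim\Lambda_1$. Therefore
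\[
\|\RR(\sigma)\|_{L^{q'}\to L^q}\lesssim\Lambda+(1+\lambda)\Lambda_1^2\lesssim\Lambda,
\]
which proves Theorem \ref{thm:main}.

\subsection{The proof of Theorem \ref{thm:eig}}
We follow \cite{Fr,FS}. Define $q\in(5,6]$ by $1-\frac2q=(\gamma+\frac32)^{-1}$. An eigenfunction $u$ lies in the form domain, hence in $L^q$, and
\[
u=-\RR(z)Vu+(\sigma-z)\RR(z)u,\qquad z\notin[0,\infty).
\]
By Theorem \ref{thm:nt}, $\LL$ has no eigenvalues. So the last term tends to $0$ in $L^2$ as $z\to\sigma$ vertically. If $\sigma\ne0$ or $\gamma=0$, Theorem \ref{thm:main} gives
\[
\|u\|_{L^q}\le C|\sigma|^{-\gamma/(\gamma+3/2)}\|V\|_{L^{\gamma+3/2}}\|u\|_{L^q},
\]
which is the claim. The remaining case is trivial.

\section{The proof of Theorem \ref{thm:loc}}\label{sec:loc}

We dilate by $\lambda$ and, taking adjoints if necessary, assume $\eta>0$. We have to bound $G_R=(\LL-1-i/R)^{-1}$ from $L^{q'}$ to $L^q$, uniformly in $1\le R\le\lambda$. Put
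\[
K_R=G_R-G_{R/2}=-iR^{-1}G_RG_{R/2},\qquad R\ge2.
\]
Then $G_R$ is the sum of the $K_{R'}$, $R'=2^{-j}R\ge2$, and of one operator $G_{R_*}$ with $1\le R_*<2$.

\begin{lemma}\label{lem:L5}
For every $\epsilon>0$, we have $\|u\|_{L^5}\lesssim R^\epsilon N_R(u)$.
\end{lemma}

\begin{lemma}\label{lem:dec}
There is $\delta>0$ such that $|\langle\phi,K_Rf\rangle|\lesssim R^{-\delta}\|\phi\|\|f\|$ whenever $\phi$ and $f$ are each supported in a unit cube.
\end{lemma}

Let us assume these lemmas for now. Let $\ell^pL^2$ be the space of functions whose $L^2$ norms on the unit cubes of a grid are in $\ell^p$. By Lemma \ref{lem:L5}, $G_R$ and $G_R^*$ have norm $O(R^{1/2+\epsilon})$ from $L^2$ to $L^5$. Hence $K_R$ has norm $O(R^{2\epsilon})$ from $\ell^{5/4}L^2$ to $\ell^5L^2$. By Lemma \ref{lem:dec}, it has norm $O(R^{-\delta})$ from $\ell^1L^2$ to $\ell^\infty L^2$.

Interpolation gives a negative power of $R$ from $\ell^{q'}L^2$ to $\ell^qL^2$ for each $q>5$. Summing, $G_R$ is uniformly bounded between these spaces. The kernel of $S$ is $O(e^{-|X-Y|}/|X-Y|)$, so $S$ maps $L^{q'}$ to $\ell^{q'}L^2$ and $\ell^qL^2$ to $L^q$. Theorem \ref{thm:loc} follows from \eqref{smooth}.

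Both lemmas are clear for bounded $R$, so we assume that $R$ is large.

\subsection{The proof of Lemma \ref{lem:L5}}
A partition of unity at scale $cR$ satisfies $\sum_jN_R(\chi_ju)^2\lesssim N_R(u)^2$. We may thus assume that $u$ is supported in a small ball of radius $cR$ and that $N_R(u)=1$. If the ball misses $\Gamma$, we apply \eqref{model} with $\alpha=0$. Otherwise we use Fermi coordinates.

{\bf Step 1: boxes.} Take a Whitney partition of unity in $x$. Its first member is supported in $|x|\le2d$ with $d=R^{1/3}$. The others are supported in discs of radius $\sim d$ at distance $\sim d$ from the origin, where $d\in[R^{1/3},R]$ is dyadic. Multiply each member by a partition of unity of step $\ell=\sqrt{dR}$ in $s$. This gives cutoffs $\chi_\BB$ supported in boxes $\BB$. With $\BB^*$ a slight enlargement of $\BB$, put
\[
M_\BB=d^{-1}\|D_xu\|_{\BB^*}^2+R^{-1}\|u\|_{1,\BB^*}^2+R\|(\LL-1)u\|^2_{\BB^*}.
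\]
By \eqref{tube}, the sum of $M_\BB$ over the boxes with a given $d$ is $O(1)$. It is therefore enough to prove
\begin{equation}\label{box}
\|v\|_{L^5}^5\lesssim(\log R)^CM_\BB,\qquad v=\chi_\BB u.
\end{equation}

If $\BB$ meets $\Gamma$, we keep the Fermi coordinates. If not, we remove $\A$ on $\BB$ by a change of gauge and put $\alpha=0$. In that case $(x,s)$ now denote Cartesian coordinates whose $s$-axis is parallel to a tangent of $\Gamma$ along $\BB$. The tangent turns by $O(\ell/R)=O(d/\ell)$ along $\BB$, so $M_\BB$ changes by at most a constant factor.

In both cases $|\nabla_x^j\chi_\BB|\lesssim d^{-j}$ and $|\partial_s^j\chi_\BB|\lesssim\ell^{-j}$ for $j=1,2$. Moreover $(\LL_\alpha-1)v=f=f_1+f_2$, where
\begin{gather*}
f_1=[H_\alpha,\chi_\BB]u=-2iD_x\cdot(u\nabla_x\chi_\BB)+u\Delta_x\chi_\BB,\\
\|f_2\|\lesssim\ell^{-1}\|u\|_{1,\BB^*}+\|(\LL-1)u\|_{\BB^*}.
\end{gather*}
When $\BB$ meets $\Gamma$, we have used $|b-1|\lesssim d/R=\ell^{-1}$ and \eqref{tang}. Since $d^3\ge R$,
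\begin{equation}\label{sumb}
d^{-1}\|D_xv\|^2+R^{-1}\|v\|^2+d\|f\|^2\lesssim M_\BB.
\end{equation}
By \eqref{tube}, for intervals $I$ with $|I|\ge d$,
\begin{equation}\label{supb}
\|u\|^2_{1,\BB\cap\{s\in I\}}\lesssim|I|,\qquad\ell\|f_2\|^2\lesssim1.
\end{equation}

{\bf Step 2: angles.} Let $\theta_0=\sqrt{d/R}\ge1/d$. Let $\Pi_{\theta_0}$ be the spectral projection of $\sqrt{H_\alpha}$ on $[0,\theta_0]$, and for $\theta=2^j\theta_0\le\frac12$, $j\ge1$, let $\Pi_\theta$ be the projection on $(\theta/2,\theta]$. Let $\Pi_1$ be the remaining projection; if $\theta_0>\frac12$ we use only $\Pi_1=1$. Put $v_\theta=\Pi_\theta v$ and $L=d/\theta$, so that $d\le L\lesssim\ell$.

We have $(\LL_\alpha-1)v_\theta=\Pi_\theta f$ and $\theta^2\|v_\theta\|^2\lesssim\|D_xv\|^2+\theta_0^2\|v\|^2$. Hence \eqref{sumb} gives
\[
N_L(v_\theta)^2\lesssim M_\BB/\theta.
\]
For $\theta=1$, the bound \eqref{box} for $v_1$ follows from \eqref{model}, because $M_\BB\lesssim1$.

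For $\theta\le\frac12$, write $v_\theta=\sum_jw_j$ using a partition of unity of step $L$ in $s$. Then
\begin{equation}\label{cells}
\sum_jN_L(w_j)^2\lesssim M_\BB/\theta,\qquad\sup_jN_L(w_j)\lesssim1.
\end{equation}
The first bound follows from the previous one. The second follows from \eqref{supb}: the projection $\Pi_\theta$ acts at fixed $s$, and $\|\Pi_\theta D_x\|\lesssim\theta$ shows that $\|\Pi_\theta f_1(\cdot,s)\|\lesssim L^{-1}\|(1_\BB u)(\cdot,s)\|$.

On the range of $\Pi_\theta$ we have $\frac34\le1-H_\alpha\le1$, and $w_j$ is supported in an $s$-interval of length $O(L)$. Duhamel's formula in $s$ thus gives
\[
\sup_s\|w_j(\cdot,s)\|\lesssim L^{1/2}\|(\LL_\alpha-1)w_j\|\lesssim1.
\]
The diamagnetic bound for the heat kernel gives $\|\Pi_\theta\|_{L^2\to L^\infty}\lesssim\theta$, so $\|w_j\|_{L^\infty}\lesssim\theta$. By \eqref{model} and \eqref{cells},
\[
\|v_\theta\|_{L^5}^5\lesssim\sum_j\|w_j\|_{L^\infty}\|w_j\|_{L^4}^4\lesssim\theta(\log R)^2\sum_jN_L(w_j)^2\lesssim(\log R)^2M_\BB.
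\]
There are $O(\log R)$ values of $\theta$, and \eqref{box} follows. \qed

\subsection{The proof of Lemma \ref{lem:dec}}
Let $\|\phi\|=\|f\|=1$. We approximate $G_Rf$ by a wave for the straight solenoid, from which the directions pointing at $\Gamma$ have been removed.

{\bf Step 1: the model.} Let $d$ be the distance from the cube of $f$ to $\Gamma$.

If $d>R^{0.35}$, put the origin at the centre of the cube, and set $\rho=\min\{d,R\}/10$, $\alpha=0$ and $\Phi(X)=X$.

If $d\le R^{0.35}$, put the origin at a nearest point $\Gamma(0)$, with $\tau(0)=e_3$. Let $\alpha$ be the flux parameter there, and set $\rho=R^{0.4}$ and
\[
\Phi(X)=X+\beta(|X|/3\rho)\big(\Gamma(X_3)-X_3e_3\big).
\]
This diffeomorphism maps the axis to $\Gamma$ for $|X|\le3\rho$, is the identity for $|X|\ge6\rho$, and satisfies $|d\Phi-I|\lesssim\rho/R$.

In both cases $\rho\ge R^{1/3}$, and $f\circ\Phi$ is supported in $|Y|\le\rho^{0.9}$. We claim that $v=G_R^*\phi$ satisfies
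\begin{equation}\label{dual}
\|v\|_{1,B(0,t)}\lesssim R^\epsilon t^{1/2},\qquad t\ge\rho.
\end{equation}
Indeed, the dual of Lemma \ref{lem:L5} gives $\|G_{R'/2}^*\phi\|\lesssim R'^{1/2+\epsilon}$, so $N_{R'}(K_{R'}^*\phi)\lesssim R'^\epsilon$. It remains to apply \eqref{AH} and to sum over $R'$.

Let $h=R^{-\delta_0/100}$. Let $\Sigma\subset\mathbb S^2$ consist of $\pm e_3$ and the points $X/|X|$ with $X\in\Gamma$ and $\rho\le|X|\le R^2$. The part of $\Gamma$ in a shell $|X|\sim t$ is covered by $O(1/h)$ balls of radius $ht$. So the $3h$-neighbourhood of $\Sigma$ has measure $O(h\log R)$. Choose $\chi_0\in C^\infty(\mathbb S^2)$ equal to $0$ on the $h$-neighbourhood of $\Sigma$ and to $1$ off its $2h$-neighbourhood, with $|\nabla^j\chi_0|\lesssim h^{-j}$. Put
\[
\chi(X)=\beta(|X|/\rho)+\big(1-\beta(|X|/\rho)\big)\chi_0(X/|X|)\,\beta(|X|/R^{3/2}).
\]

The support of $\chi$ has a neighbourhood consisting of $B(0,\frac52\rho)$ and of radial segments which stay away from the axis and from $\Phi^{-1}(\Gamma)$. Hence $\Phi^*\A$ is gauge equivalent to $\alpha\,d\varphi$ there. In this gauge we define
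\[
g=G_R^\alpha(f\circ\Phi),\qquad\tilde g_R=(\chi g)\circ\Phi^{-1}.
\]
We define $\tilde g_{R/2}$ with the same $\chi$ and $\Phi$. By \eqref{kerb}, $|\tilde g_R-\tilde g_{R/2}|\lesssim R^{-1}$. It therefore suffices to prove
\begin{equation}\label{appr}
\langle\phi,\tilde g_R-G_Rf\rangle=\langle v,(\LL-1-i/R)\tilde g_R-f\rangle=O(R^{-\delta}),
\end{equation}
since the same argument applies to $R/2$.

{\bf Step 2: bounds for $g$.} By \eqref{kerb}, $|g|\lesssim|X|^{-1}e^{-c|X|/R}$ for $|X|\ge\rho/2$. With \eqref{energy} we also get $\|g\|_{1,B(0,6\rho)}\lesssim\rho^{1/2}$.

Let $|X|=t\ge\rho$, and let the angle $\vartheta$ between $X$ and $e_3$ satisfy $\sin\vartheta\gtrsim h$. We claim that the covariant gradient of $g$ with respect to $X/|X|$ satisfies
\begin{equation}\label{ang}
|D_{\mathbb S^2}g|\lesssim h^{-1}\rho^{-\delta_0/10}.
\end{equation}
In the notation of Proposition \ref{prop:ker}, with integration variable $t'$, we have
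\[
d_{t'}^2=t^2+|Y|^2-2ts'\cos\vartheta+2tr'\sin\vartheta\cosh t'.
\]
Therefore
\[
\frac{|\partial_\vartheta d_{t'}|}{d_{t'}}\lesssim\min\Big\{\frac{|Y|e^{t'}}t,\frac1h\Big\}\le h^{-1}\big(\rho^{-1/10}e^{t'}\big)^{\delta_0},
\]
and $|\partial_\vartheta|X-Y||\lesssim|Y|$. This bounds $\partial_\vartheta g$. By rotation invariance, the covariant derivative of the kernel in $\varphi$ can be moved to $\varphi'$. The interior gradient estimate on the ball of radius $\frac12\min\{1,r'\}$ about $Y$ then bounds it by $C(1+r')/t$. This proves \eqref{ang}.

{\bf Step 3: the errors.} We pull \eqref{appr} back by $\Phi$ and compare the quadratic forms. By \eqref{dual}, the change of metric contributes $O(R^\epsilon\rho^2/R)=O(R^{\epsilon-1/5})$, and nothing if $\Phi$ is the identity. What remains is the pairing of $v\circ\Phi$ with
\[
[\LL_\alpha,\chi]g=-2i\nabla\chi\cdot Dg-g\Delta\chi.
\]
The cutoff at $|X|\sim R^{3/2}$ gives an exponentially small term. The other radial part of $\nabla\chi$ is $O(1/\rho)$, and is supported where $|X|\sim\rho$ and $X/|X|$ is within $2h$ of $\Sigma$. By \eqref{energy}, the $L^2$ norm of $Dg$ on this set is $O((\rho h\log R)^{1/2})$. This part thus contributes $O(R^\epsilon(h\log R)^{1/2})$.

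By \eqref{ang}, the remaining terms are $O(t^{-2}h^{-2}\rho^{-\delta_0/10})$ on $|X|\sim t$. By \eqref{dual}, each of the $O(\log R)$ dyadic shells contributes $O(R^\epsilon h^{-2}\rho^{-\delta_0/10})$. Since $h^{-2}\rho^{-\delta_0/10}\le R^{-\delta_0/75}$, we obtain \eqref{appr}. \qed

\section{The proof of Theorem \ref{thm:nt}}\label{sec:nt}

Outside a ball, $\LL=-\Delta$, and the form domain embeds compactly in $L^2_{loc}$. Thus $\LL$ is a black box Hamiltonian, and $\chi(\LL-k^2)^{-1}\chi$ continues meromorphically from $\Im k>0$ to $\C$ \cite[Chapter 4]{DZ}. A pole at a real $k\ne0$ would produce a compactly supported eigenfunction, which is excluded by unique continuation in $\R^3\setminus\Gamma$. There is no pole at $0$, because $\|\chi(\LL+t)^{-1}\chi\|\le\||\chi|(-\Delta)^{-1}|\chi|\|$ for $t>0$. This proves the theorem for bounded $\sigma$.

\subsection{The trapped measure}
Suppose that the theorem fails. Then there are $\sigma=\lambda^2+i\eta$ with $\lambda\to\infty$ and $\eta>0$, and $u=\RR(\sigma)f$ with $f$ supported in a fixed large ball $B$, such that $\|u\|_{2B}=1$ and $\|f\|=o(\lambda)$. From $\eta\|u\|^2\le\|f\|$ we get $\eta=o(\lambda)$. Outside $2B$ we have $u=\RR_0(\sigma)F$, with $\supp F\subset2B$ and $\|F\|\lesssim\lambda$. So $u$ is bounded in $L^2_{loc}$.

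We dilate by $R=\lambda$ and normalize. On every ball of radius $O(R)$ we then have
\begin{equation}\label{qm}
\|u\|^2=O(R),\qquad\|(\LL-1)u\|=o(R^{-1/2}).
\end{equation}
From now on, cutoffs, symbols and vector fields which do not depend on $R$ are evaluated at $X/R$. Limit measures live on the undilated space, and we pass to subsequences freely.

By \eqref{energy}, the measures $R^{-1}|u|^2dX$ and $R^{-1}|Du|^2dX$ have the same limit $m\ne0$. Off $\Gamma$, $m$ is the projection of a semiclassical measure $\mu$ on $(\R^3\setminus\Gamma)\times\mathbb S^2$, which is invariant under the straight line flow as long as that flow avoids $\Gamma$ \cite[Chapter 5]{Zw}.

Integration by parts in the kernel of $\RR_0(\sigma)$ shows that $X\cdot\xi>0$ on $\supp\mu$ for large $|X|$. On the other hand, $\Im\langle\chi u,(\LL-1)u\rangle\to0$ gives $\int\xi\cdot\nabla\chi\,d\mu=0$ for radial cutoffs $\chi$ equal to $1$ near $\Gamma$. Hence $m$ has compact support. By invariance,
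\begin{equation}\label{chord}
\text{each point of $\supp\mu$ lies on a chord with both ends in $\Gamma\cap\supp m$.}
\end{equation}

Choose the origin so that $|X|$ attains its maximum on $\supp m$ at a single point $X_0\ne0$, and put $\mathcal K=\{|X|\le|X_0|\}$. By \eqref{chord}, $X_0\in\Gamma$. We use Fermi coordinates with $X_0=\Gamma(0)$.

Let $d=R^{1/3}$, let $\hat v(\zeta)$ be the unitary Fourier transform of $v$ in $s$, and put $\varrho=(|1-\zeta^2|+d^{-2})^{1/2}$. Define
\[
\EE(v)=\int\Big(\varrho^{1-2\alpha}|c_0(\hat v(\zeta))|^2+\varrho^{2\alpha-1}|c_1(\hat v(\zeta))|^2\Big)d\zeta.
\]
Then $\EE^{1/2}$ is a seminorm which depends only on $v$ near $x=0$. By Plancherel's theorem,
\begin{equation}\label{CS}
\Big|\int\overline{c_0(v)}\,c_1(w)\,ds\Big|\le\EE(v)^{1/2}\EE(w)^{1/2}.
\end{equation}
We split $u$ by means of $\psi_\theta(\zeta)=\beta((1-\zeta^2)/\theta^2)$. Note that $1-\psi_\theta\in C_c^\infty(-1,1)$.

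\begin{proposition}[Glancing waves]\label{prop:gl}
For every $\epsilon>0$ there is an interval $I\ni0$ such that, for $a\in C_c^\infty(I)$,
\[
\limsup_{\theta\to0}\limsup_{R\to\infty}\EE\big(\psi_\theta(D_s)(au)\big)\le\epsilon\int_\Gamma|a|^2dm.
\]
\end{proposition}

\begin{proposition}[Non-glancing waves]\label{prop:ng}
There is an interval $I\ni0$ such that $\EE(\psi(D_s)(au))\to0$ for all $a\in C_c^\infty(I)$ and $\psi\in C_c^\infty(-1,1)$.
\end{proposition}

Here and below intervals are open. These propositions lead to a contradiction. Together they give
\[
\limsup\EE(au)\le\epsilon\int_\Gamma|a|^2dm
\]
for $a$ supported near $0$. Let $\chi_1$ be a cutoff to a small neighbourhood of $X_0$, equal to $1$ near $X_0$. Let $\beta_1\ge0$ be nondecreasing, positive at $|X_0|^2$, and zero below $|X_0|^2-\delta$. We take $\delta$ so small that $\chi_1=1$ near $\supp m\cap\{|X|^2\ge|X_0|^2-\delta\}$.

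Put $\mathsf h=\beta_1(|X|^2)\chi_1$ and $\vv=\mathsf h^2X$. Near $\supp m$ we have $\nabla\vv\ge\mathsf h^2I$ as symmetric matrices. So \eqref{cart} gives
\[
\liminf\mathcal V_\vv(u)\ge2\int\mathsf h^2dm>0.
\]
On $\Gamma$ we can write $\mathfrak l(\vv_x)=a_1a_2$, with $a_1=\mathsf h|_\Gamma$ and $|a_2|\le Ca_1$. By Lemma \ref{lem:vir}, \eqref{qm} and \eqref{CS},
\[
\limsup\mathcal V_\vv(u)\le\limsup\EE(a_1u)^{1/2}\EE(a_2u)^{1/2}\le C\epsilon\int\mathsf h^2dm,
\]
where $C$ depends only on $\alpha$ and $|X_0|$. This is absurd for small $\epsilon$. It remains to prove the two propositions.

\subsection{The proof of Proposition \ref{prop:gl}}
We use the following planar inequality, which is proved in the appendix.

\begin{lemma}\label{lem:2d}
For every $\epsilon>0$ there is $C_\epsilon$ such that, for all $E\in\R$, all unit vectors $\nu$ and all $v\in\Dom H_\alpha$,
\[
(1+|E|)^{\frac12-\alpha}|c_0(v)|^2+(1+|E|)^{\alpha-\frac12}|c_1(v)|^2\le\epsilon\,\mathcal N+C_\epsilon\|D_\nu v\|^2_{|x|\le1},
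\]
where $\mathcal N=\|v\|_{1,\{|x|\le1\}}^2+\|(H_\alpha-E)v\|^2_{|x|\le1}$.
\end{lemma}

Let $w$ be a sequence with $N_R(w)=O(1)$. We apply the lemma to $\hat w(\zeta)(d\,\cdot)$ with $E=d^2(1-\zeta^2)$, and integrate in $\zeta$. The term $\mathcal N$ becomes
\[
d^{-1}\|D_xw\|^2_{|x|\le d}+d^{-3}\|w\|^2_{|x|\le d}+d\|(\LL_\alpha-1)w\|^2_{|x|\le d}.
\]
Since $|b-1|\lesssim d/R$ on $|x|\le d$, it follows from \eqref{tang} and \eqref{V} that this is $\lesssim\mathcal M(w)+o(1)$, where
\[
\mathcal M(w)=\|(P-1)w\|\,\|D_xw\|+R^{-1}\|w\|^2.
\]
Consequently
\begin{equation}\label{Eobs}
\EE(w)\le\epsilon\mathcal M(w)+C_\epsilon d^{-1}\|D_\nu w\|^2_{|x|\le d}+o(1),\qquad\EE(w)\lesssim\mathcal M(w)+o(1).
\end{equation}

Now take $w=\psi_\theta(D_s)\big(a\,\beta(|x|/\theta^2R)\,u\big)$. We have $b\ge1-C\theta^2$ on its support and $\zeta^2\ge1-2\theta^2$ on $\supp\psi_\theta$. Pairing the equation with $w$ therefore gives
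\[
\limsup R^{-1/2}\|D_xw\|\le C_a\theta.
\]
Three commutators appear in $(P-1)w$. The one with $a$ is $O_a(R^{-1/2})$. The one with $\psi_\theta(D_s)$ is also $O_a(R^{-1/2})$, uniformly in $\theta$ as $R\to\infty$, because $|\partial_sb|\,|\psi_\theta'|\lesssim R^{-1}$ on the support. The third is supported in $\theta^2\le|x|/R\le2\theta^2$, where $|\xi_x|\lesssim\theta$ on $\supp\mu\cap\supp\psi_\theta$. Thus
\[
\limsup R^{1/2}\|(P-1)w\|\le C_a\Big(1+\theta^{-1}m\big(0<|x|\le2\theta^2\big)^{1/2}\Big).
\]
It follows that $\|(P-1)w\|\|D_xw\|\to0$ if we let $R\to\infty$ and then $\theta\to0$. In the same limit, $R^{-1}\|w\|^2$ is at most $\int_\Gamma|a|^2dm$.

Choose $\nu$ with $\nu\cdot\kappa(0)=0$. Then $|\partial_\nu b|\lesssim|I|/R$ for $s/R\in I$, and $w$ is $O(R^{-\infty})$ for the other values of $s$. We apply \eqref{V} with $Ld$ in place of $d$, where $L\ge1$ is fixed. By \eqref{Eobs}, the double upper limit of $\EE(w)$ is at most
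\[
\big(\epsilon+C_\epsilon(L^{-2}+L|I|)\big)\int_\Gamma|a|^2dm.
\]
It remains to choose $L$ large and then $I$ small. \qed

\subsection{The proof of Proposition \ref{prop:ng}}
Call an open set in the $(s,\zeta)$-plane \emph{negligible} if $\EE(\psi(D_s)(au))\to0$ for all cutoffs with $\supp a\times\supp\psi$ contained in it. By a partition of unity, a union of negligible sets is negligible. Let
\[
\mathcal C(s,\zeta)=\{\xi\in\mathbb S^2:\xi\cdot\tau(s)=\zeta\}
\]
be the circle of diffracted directions.

\begin{lemma}\label{lem:line}
Let $|\zeta_0|<1$ and $\xi_0\in\mathcal C(s_0,\zeta_0)$. Suppose that $\Gamma(s_0)\notin\mathcal K$, or that the line $\Gamma(s_0)+\R\xi_0$ meets $\Gamma\cap\mathcal K$ only at $\Gamma(s_0)$. Then $(s_0,\zeta_0)$ has a negligible neighbourhood.
\end{lemma}

\begin{lemma}\label{lem:flux}
Let $|\zeta_0|\le1$, and suppose that $\xi\cdot X_0\ne0$ for all $\xi\in\mathcal C(0,\zeta_0)$. Then $(0,\zeta_0)$ has a negligible neighbourhood.
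\end{lemma}

We first deduce the proposition from these lemmas.

{\bf Case 1: $\tau(0)\cdot X_0\ne0$.} Let $|\zeta_0|\le1$. If Lemma \ref{lem:flux} does not apply, some $\xi_0\in\mathcal C(0,\zeta_0)$ is tangent to $\partial\mathcal K$ at $X_0$. Then $|\zeta_0|<1$ and Lemma \ref{lem:line} applies. We conclude by the compactness of $[-1,1]$.

{\bf Case 2: $\tau(0)\cdot X_0=0$ and $\Gamma''(0)\cdot X_0\ne0$.} For small $s$, let $n(s)$ be the component of $\Gamma(s)$ orthogonal to $\tau(s)$, and consider the plane $\Gamma(s)+n(s)^\perp$. In a fixed neighbourhood of $X_0$, it meets $\Gamma$ only at $\Gamma(s)$, because $\Gamma''\cdot n\ne0$. Its intersection with $\mathcal K$ is empty or shrinks to $X_0$ as $s\to0$. The plane contains the direction $\tau(s)$, hence a direction from every circle $\mathcal C(s,\zeta)$. So Lemma \ref{lem:line} applies for all small $s$ and all $|\zeta|<1$.

{\bf Case 3: $\tau(0)\cdot X_0=\Gamma''(0)\cdot X_0=0$.} Now $|\Gamma(s)|^2$ has a strict local minimum at $0$, so $\Gamma(s)\notin\mathcal K$ for small $s\ne0$. For $s=0$ we use the tangent plane to $\partial\mathcal K$. Again Lemma \ref{lem:line} applies for all small $s$ and all $|\zeta|<1$.

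\begin{proof}[{\bf The proof of Lemma \ref{lem:line}}]
The measure $\mu$ vanishes near $(\Gamma(s_0),\xi_0)$. This is clear if $\Gamma(s_0)\notin\mathcal K$. In the other case, if it were false, \eqref{chord} would give chords with directions tending to $\xi_0$ and with both ends tending to $\Gamma(s_0)$. This would force $\xi_0=\pm\tau(s_0)$.

Write $\xi_0=(k_0\nu,\zeta_0)$ in Fermi coordinates, with $k_0>0$. Let $\Psi(\xi)$ be a cutoff to a small neighbourhood of $\xi_0$, equal to $1$ near $\xi_0$. Let $v=a\chi u$, where $a$ is supported near $s_0$ and $\chi(x)$ is a cutoff to a small neighbourhood of $0$. Then $N_R(v)=O(1)$.

{\bf Step 1: no flux with direction $\xi_0$ near $\Gamma$.} On each half-space $\pm x\cdot\nu>0$ we use a gauge with $\A=0$. Put $y=\pm x\cdot\nu/d$, and
\[
U^\pm=\Psi(D)(Fv),\qquad F=1-\beta(20y).
\]
We claim that $\|U^\pm\|^2=o(R)$. On $|x\cdot\nu|\ge\delta R$ this holds because $\mu$ vanishes there on the supports of the cutoffs. On $|x\cdot\nu|\le\delta R$ we write $U^\pm=\tilde\Psi(D)D_\nu(Fv)$, with $\tilde\Psi=\Psi/(\xi_x\cdot\nu)$. Then \eqref{V} bounds the squared norm by $C\delta R+o(R)$. As $\delta$ is arbitrary, the claim follows.

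On $y\ge\frac15$ we have $(P-1)U^\pm=O_{L^2}(R^{-1/2})$. Indeed, $[P,\Psi(D)]=O(R^{-1})$, and $[P,F]$ is supported in $y\le\frac1{10}$. Let $\Theta\in C_c^\infty(\frac15,2)$ be real and equal to $1$ on $[\frac14,1]$. We pair the equation with $U^\pm\int_{-\infty}^y\Theta^2$ and take imaginary parts. This gives
\[
d^{-1}\big|\langle\Theta U^\pm,D_\nu(\Theta U^\pm)\rangle\big|=o(1).
\]
Up to $O(R^{-\infty})$, the function $\Theta U^\pm$ has its frequencies in $\xi_x\cdot\nu\ge k_0/2$. Therefore
\begin{equation}\label{meso}
d^{-1}\|U^\pm\|^2_{\frac14\le y\le1}\to0.
\end{equation}

{\bf Step 2: observing $c_0$ and $c_1$.} Let $w=\psi(D_s)v$, with $\psi$ supported near $\zeta_0$. Since $1-\zeta^2\ge c>0$ on $\supp\psi$, the energy identity and \eqref{tube} give $\|w\|^2_{|x|\le d}\lesssim d$. Hence $g=(\LL_\alpha-1)w$ satisfies
\[
d\|g\|^2_{|x|\le d}\lesssim d/R+d^4/R^2\to0.
\]

Fix a small open arc $\mathcal J\subset\mathbb S^1$ about $\nu$, and let $\epsilon>0$. By Runge's theorem there is a polynomial $\mathsf p(z)=\sum_{n\ge0}\mathsf p_nz^n$ such that $\mathsf p(0)=1$ and $|\mathsf p|\le\epsilon$ on $\mathbb S^1$ outside a compact subarc of $\mathcal J$. With $k=\sqrt{1-\zeta^2}$, put
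\[
\phi_\zeta=\beta(2r/d)\sum_{n\ge0}\mathsf p_n\,i^nJ_{n-\alpha}(kr)e^{in\varphi}.
\]
The sum solves $(H_\alpha-k^2)\phi=0$ off the origin. Only the term $n=0$ is singular, and its coefficient of $r^{-\alpha}$ has size $\sim1$. For large $r$, the sum equals
\[
(2\pi kr)^{-1/2}\big(e^{it}\mathsf p(e^{i\varphi})+e^{-it}\mathsf p(-e^{i\varphi})\big)+O_{\mathsf p}(r^{-3/2}),\qquad t=kr+\tfrac{\alpha\pi}2-\tfrac\pi4,
\]
and this expansion can be differentiated in $r$. Thus $\|\phi_\zeta\|\le C_{\mathsf p}d^{1/2}$, and
\[
(H_\alpha-k^2)\phi_\zeta=\Xi^++\Xi^-+\Xi',\qquad\Xi^\pm=d^{-3/2}\mathsf a^\pm_\zeta(x/d)\,e^{\pm ikr}.
\]
Here $\|\Xi'\|\le(C\epsilon+o(1))d^{-1/2}$, with $C$ independent of $\mathsf p$. The amplitudes $\mathsf a^\pm_\zeta$ are smooth, uniformly in $\zeta$, and supported in $\{\frac12\le|x|\le1,\ \pm x/|x|\in\mathcal J\}$.

Both $\Xi^+$ and $\Xi^-$ oscillate with frequencies in $k\mathcal J$. If $\mathcal J$ and $\supp\psi$ are small, non-stationary phase gives $\Psi(D_x,\zeta)\Xi^\pm=\Xi^\pm+O(R^{-\infty})$ in the gauges of Step 1. So, by \eqref{meso},
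\[
\int|\langle\Xi^\pm,\hat w(\zeta)\rangle|^2d\zeta\le C_{\mathsf p}\,d^{-1}\|U^\pm\|^2_{\frac14\le y\le1}+o(1)\to0.
\]
Formula \eqref{green} now gives $\limsup\int|c_0(\hat w(\zeta))|^2d\zeta\lesssim\epsilon^2$. For $c_1$ we use the test function $e^{i\varphi}\bar\phi_\zeta$, where $\phi_\zeta$ is built from $1-\alpha$ and the arc $-\mathcal J$. Since $\epsilon$ is arbitrary and $\varrho\sim1$ on $\supp\psi$, we conclude that $\EE(w)\to0$.
\end{proof}

\begin{proof}[{\bf The proof of Lemma \ref{lem:flux}}]
The circle is connected, so $\xi\cdot X_0$ has a constant sign on it, and $\zeta_0\tau(0)\cdot X_0$ has the same sign. We assume that it is positive; the other case is identical.

For symbols $\mathsf q(x,s,\zeta)$ with compact support, let $\Op\mathsf q$ be the Weyl quantization in $s$. Then $R^{-1}\langle u,(\Op\mathsf q)u\rangle\to\int\mathsf q\,d\mu_\parallel$ for a positive measure $\mu_\parallel$, which off $\Gamma$ is the image of $\mu$. The operator $\Op\mathsf q$ preserves the form domain, and
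\[
i[P,\Op\mathsf q]=R^{-1}\big(\Op(\nabla_x\mathsf q)\cdot D_x+D_x\cdot\Op(\nabla_x\mathsf q)+\Op\{b\zeta^2,\mathsf q\}\big)+O(R^{-2}),
\]
where the derivatives of symbols are taken in the undilated variables. By \eqref{qm}, the expectation of this commutator in $u$ tends to $0$. By \eqref{tube}, the region $|x|\le\delta R$ contributes $O(\delta^{1/2})$ to the terms containing $D_x$. As $b=1$ on $\Gamma$, we obtain
\begin{equation}\label{transp}
\int\{|\xi|^2,\mathsf q\}\,d\mu+\int_{x=0}2\zeta\,\partial_s\mathsf q\,d\mu_\parallel=0.
\end{equation}

Let $\beta_2$ be smooth, zero on $(-\infty,0]$, with $\beta_2'>0$ on $(0,\infty)$. Take
\[
\mathsf q=\beta_2\big(|X|^2-|X_0|^2+\delta-\delta\epsilon^{-2}(\zeta-\zeta_0)^2\big),\qquad\delta\ll\epsilon\ll1,
\]
multiplied by a fixed cutoff equal to $1$ near $(X_0,\zeta_0)$. On $\supp\mu_\parallel\cap\supp\mathsf q$ we have $|\zeta-\zeta_0|\le\epsilon$, and $X$ is close to $X_0$, so the cutoff plays no role. The two integrands in \eqref{transp} are $\beta_2'\cdot(4\xi\cdot X+O(\delta/\epsilon))$ and $4\beta_2'\,\zeta\,\tau\cdot X$. Both are at least $c\beta_2'$.

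Hence $\mu_\parallel$ vanishes near $(X_0,\zeta_0)$. For cutoffs with small supports, $w=\psi(D_s)(a\chi u)$ therefore satisfies $N_R(w)=O(1)$ and $\|w\|^2=o(R)$. It follows that $\mathcal M(w)\to0$, and $\EE(w)\to0$ by \eqref{Eobs}.
\end{proof}

This completes the proof of Proposition \ref{prop:ng} and of Theorem \ref{thm:nt}.

\section{Appendix}

Here we verify Lemmas \ref{lem:vir} and \ref{lem:2d}.

\begin{proof}[{\bf The proof of Lemma \ref{lem:vir}}]
Both sides are continuous in the graph norm. By \eqref{tang} and mollification in $s$, we may assume that $v$ is smooth in $s$ with values in $\Dom H_\alpha$. Split $P$ into $H_\alpha$ and $D_sbD_s+W$, and split $\vv$ into its $x$ and $s$ components.

Consider any of the four resulting pairs other than $(H_\alpha,\vv_x)$. Its contribution to the left side vanishes for test functions supported off $\Gamma$. It is also continuous in the norm $\sum_{j\le2}(\|D_s^jv\|+\|D_xD_s^jv\|)$, for which $v$ is a limit of such functions. So this contribution is zero.

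The remaining pair gives the integral in $s$ of the planar expression
\[
\mathcal F(\vv,v)=\mathcal V_\vv(v)+2\Im\langle H_\alpha v,Zv\rangle.
\]
This is a Hermitian form in $v$, continuous in the graph norm. Its polarization vanishes if one argument is in $C_c^\infty(\R^2\setminus0)$. By \eqref{c01}, it depends only on $c_0$ and $c_1$. As a function of $\vv$, it is a distribution supported at the origin. Hence it is a finite combination of terms $\partial^j\vv(0)\,\bar c_kc_l$.

Now $\mathcal F(\vv(t\,\cdot),v(t\,\cdot))=t\mathcal F(\vv,v)$, while $c_0$ and $c_1$ have the positive degrees $\alpha$ and $1-\alpha$. So $j=0$, and the degrees of $c_k$ and $c_l$ add up to $1$. If $\alpha=\frac12$, the terms with $k=l$ are excluded by rotation invariance. Thus $\mathcal F=\Re(\mathfrak l(\vv(0))\bar c_0c_1)$ with $\mathfrak l$ real-linear.
\end{proof}

\begin{proof}[{\bf The proof of Lemma \ref{lem:2d}}]
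By symmetry it suffices to treat $c_0$ and $\nu=e_1$. Put $g=(H_\alpha-E)v$ and $\varrho=(1+|E|)^{1/2}$; all norms below are taken over the unit disc. Let
\[
\mathsf j=r^{1-\alpha}e^{i\varphi}(1+O(Er^2))
\]
be the regular solution of $(H_\alpha-E)\mathsf j=0$ in the mode $e^{i\varphi}$. Then $D_\nu\mathsf j=-i(1-\alpha)r^{-\alpha}+O(r^{2-\alpha})$. Let $\chi=\beta(2r/t)$ with $0<t\le1$. Formula \eqref{green} with $\phi=D_\nu(\chi\mathsf j)$ gives
\[
|c_0(v)|\lesssim\|D_x(\chi\mathsf j)\|\,\|g\|+\|[H_\alpha,\chi]\mathsf j\|\,\|D_\nu v\|_{|x|\le t}.
\]
If $t^2|E|\le1$, the two coefficients are $O(t^{1-\alpha})$ and $O(t^{-\alpha})$. If $t^2E\ge1$, then $\mathsf j=cE^{(\alpha-1)/2}J_{1-\alpha}(\sqrt Er)e^{i\varphi}$, and they are $O(\varrho^{\alpha-1/2}t^{1/2})$ and $O(\varrho^{\alpha-1/2}t^{-1/2})$.

Fix a small $\delta>0$. For $E\ge-\delta^{-2}$, we take $t=\delta$ and obtain
\[
\varrho^{1/2-\alpha}|c_0(v)|\lesssim(\delta^{1/2}+\delta^{1-\alpha})\|g\|+C_\delta\|D_\nu v\|.
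\]
For $E<-\delta^{-2}$, two applications of the energy identity give first $\|v\|^2_{|x|\le3/4}\lesssim\varrho^{-2}\mathcal N$, and then $\|D_xv\|^2_{|x|\le1/2}\lesssim\varrho^{-2}\mathcal N$. Taking $t=1/\varrho$, we get
\[
\varrho^{1/2-\alpha}|c_0(v)|\lesssim\varrho^{-1/2}\|g\|+\varrho^{1/2}\|D_xv\|_{|x|\le1/2}\lesssim\delta^{1/2}\mathcal N^{1/2}.
\]
The lemma follows by choosing $\delta$ small.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AT} R. Adami and A. Teta, On the Aharonov--Bohm Hamiltonian, Lett. Math. Phys. 43 (1998), 43--54.
\bibitem{AB} Y. Aharonov and D. Bohm, Significance of electromagnetic potentials in the quantum theory, Phys. Rev. 115 (1959), 485--491.
\bibitem{BaW} M. Ballesteros and R. Weder, High-velocity estimates for the scattering operator and Aharonov--Bohm effect in three dimensions, Comm. Math. Phys. 285 (2009), 345--398.
\bibitem{BW} D. Baskin and J. Wunsch, Resolvent estimates and local decay of waves on conic manifolds, J. Differential Geom. 95 (2013), 183--214.
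\bibitem{BSSY} J. Bourgain, P. Shao, C. D. Sogge and X. Yao, On $L^p$-resolvent estimates and the density of eigenvalues for compact Riemannian manifolds, Comm. Math. Phys. 333 (2015), 1483--1527.
\bibitem{Burq} N. Burq, Semi-classical estimates for the resolvent in nontrapping geometries, Int. Math. Res. Not. 2002, 221--241.
\bibitem{CK} J.-C. Cuenin and C. E. Kenig, $L^p$ resolvent estimates for magnetic Schr\"odinger operators with unbounded background fields, Comm. Partial Differential Equations 42 (2017), 235--260.
\bibitem{DGZ} P. D'Ancona, X. Gao and J. Zhang, $L^p$ bounds for wave operators with critical electromagnetic potentials, arXiv:2609.07464.
\bibitem{DY} P. D'Ancona and Z. Yin, Uniform resolvent estimates for magnetic operators, arXiv:2504.11151.
\bibitem{DZ} S. Dyatlov and M. Zworski, Mathematical Theory of Scattering Resonances, Amer. Math. Soc., 2019.
\bibitem{FZZ} L. Fanelli, J. Zhang and J. Zheng, Uniform resolvent estimates for critical magnetic Schr\"odinger operators in 2D, Int. Math. Res. Not. (2023); arXiv:2109.11327.
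\bibitem{Fr} R. L. Frank, Eigenvalue bounds for Schr\"odinger operators with complex potentials, Bull. Lond. Math. Soc. 43 (2011), 745--750.
\bibitem{FS} R. L. Frank and B. Simon, Eigenvalue bounds for Schr\"odinger operators with complex potentials. II, J. Spectr. Theory 7 (2017), 633--658.
\bibitem{GYZZ} X. Gao, Z. Yin, J. Zhang and J. Zheng, Decay and Strichartz estimates in critical electromagnetic fields, J. Funct. Anal. 282 (2022), 109350.
\bibitem{Gut} S. Guti\'errez, Non trivial $L^q$ solutions to the Ginzburg--Landau equation, Math. Ann. 328 (2004), 1--25.
\bibitem{Kel} J. B. Keller, Geometrical theory of diffraction, J. Opt. Soc. Amer. 52 (1962), 116--130.
\bibitem{KRS} C. E. Kenig, A. Ruiz and C. D. Sogge, Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators, Duke Math. J. 55 (1987), 329--347.
\bibitem{MZZ} H. Mizutani, J. Zhang and J. Zheng, Uniform resolvent estimates for Schr\"odinger operator with an inverse-square potential, J. Funct. Anal. 278 (2020), 108350.
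\bibitem{PV} B. Perthame and L. Vega, Morrey--Campanato estimates for Helmholtz equations, J. Funct. Anal. 164 (1999), 340--355.
\bibitem{RV} A. Ruiz and L. Vega, On local regularity of Schr\"odinger equations, Int. Math. Res. Not. 1993, 13--27.
\bibitem{SV} G. Siclari and S. Vita, Local regularity for anisotropic magnetic operators with general codimension singularities, arXiv:2604.24314.
\bibitem{SS} H. F. Smith and C. D. Sogge, On the $L^p$ norm of spectral clusters for compact manifolds with boundary, Acta Math. 198 (2007), 107--153.
\bibitem{St} P. \v{S}\v{t}ov\'\i\v{c}ek, The Green function for the two-solenoid Aharonov--Bohm effect, Phys. Lett. A 142 (1989), 5--10.
\bibitem{Ton} A. Tonomura et al., Evidence for Aharonov--Bohm effect with magnetic field completely shielded from electron wave, Phys. Rev. Lett. 56 (1986), 792--795.
\bibitem{Yang} M. Yang, Resolvent estimates for the magnetic Hamiltonian with singular vector potentials and applications, arXiv:2112.10019.
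\bibitem{YZ} M. Yang and J. Zhang, Strichartz estimates for Schr\"odinger equations with the multipole Aharonov--Bohm Hamiltonian, arXiv:2605.24361.
\bibitem{Zw} M. Zworski, Semiclassical Analysis, Amer. Math. Soc., 2012.
\end{thebibliography}

\end{document}
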